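\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Social Learning at a Given Prior:\\[3pt]
\Large Stationary Beliefs and Excludability across Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a wrong cascade is possible at some belief, does it threaten a society that starts from a different one? Kartik, Lee, Liu, and Rappoport (2024) characterize sequential social learning when it must hold at all priors. Chen (2026) shows that, on the complete network, their conditions need not be necessary at a given prior. We characterize learning at any given full-support prior when it must hold on all networks with expanding observations. With finitely many states and actions: (i) for all utility functions outside a closed null set, there is learning if and only if every stationary belief compatible with the prior has adequate knowledge; and (ii) for all utility functions, there is learning from every choice set if and only if excludability holds, and one fixed deterministic network detects every failure. The null set cannot be dropped from (i), nor finiteness of the state space from (ii). The key step is to show that finite networks can steer society to any compatible full-support belief.
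\end{abstract}

\begin{quote}
\textbf{Keywords:} social learning; networks; information cascades; excludability; prior dependence.
\end{quote}

\section{Introduction}

In the model of Banerjee (1992) and Bikhchandani, Hirshleifer, and Welch (1992), agents with the same preferences choose one after another, each relying on a private signal and on some earlier choices. Kartik, Lee, Liu, and Rappoport (2024, henceforth KLLR) determine when these choices become correct, allowing many states and any network with expanding observations. Call a belief \emph{stationary} if a private signal has no value at it, and say that it has \emph{adequate knowledge} if even learning the state has no value. KLLR's Theorem 1 says that society learns exactly when every stationary belief has adequate knowledge. Their Theorem 2 says that, with finitely many states, society learns from every choice set exactly when preferences and information satisfy \emph{excludability}.

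Both theorems require learning at all priors, and their necessity halves rest on that requirement: given a bad stationary belief, one takes it as the prior. This says little about a society whose prior is some other belief. Suppose that exactly one of three products is good and pays $1$, the others pay $0$, and a safe option pays $3/4$. Signals can make any product arbitrarily unlikely relative to any other, but from the uniform belief they never give a product probability above $2/3$. At that belief everyone takes the safe option forever. A society that starts out $90\%$ sure of the first product, however, might never come near it.

KLLR raise the fixed-prior question and formulate a conjecture that would make excludability necessary at every full-support prior on the complete network. Chen (2026) disproves the conjecture: the same signals and preferences can produce learning at some full-support priors and herding at others. So necessity cannot hold at every prior and on every network at once.

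We show that it holds at every prior on \emph{some} network. Say that learning at a prior is \emph{robust} if it occurs on every network with expanding observations. This is the guarantee that KLLR's sufficient conditions provide, and we characterize it prior by prior.

\paragraph{Stationary beliefs.} Fix finite sets of states and actions, any information structure, and any full-support prior. Theorem~\ref{thm:main} says that, for all utility functions outside a closed set of measure zero, learning is robust if and only if every \emph{compatible} stationary belief has adequate knowledge. Compatibility only asks that the prior odds be preserved between states with identical signal distributions. When signals identify the state, the condition is therefore KLLR's, and the prior plays no role in it. No order on states or signals is assumed. Moreover, failure can always be exhibited on a network that is complete except for what finitely many early agents see and which of their actions are remembered. The statement without a null set is false (Example~\ref{ex:null}).

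\paragraph{Excludability.} Theorem~\ref{thm:exclude} needs no genericity. We exhibit one deterministic network with the following property. If excludability fails, then for some pair of actions learning fails on this network at every full-support prior and in every equilibrium. In this network, different groups lose access to the history at different dates. With infinitely many states the result is false (Example~\ref{ex:infinite}).

\paragraph{Methodology.} Theorem~\ref{thm:main} rests on a result about which beliefs social observation can generate. Theorem~\ref{thm:attain} says that if the complete network learns, then under a generic condition \emph{every} compatible full-support belief arises with positive probability in some finite network. Hence either the complete network already fails, or society can be led next to any compatible stationary belief. The latter may put probability zero on some states, so we also show that a herd started close to it can last forever.

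\paragraph{Related literature.} Smith and S{\o}rensen (2000) and Arieli and Mueller-Frank (2021) study learning on the complete network, with two and with many states respectively. Acemoglu, Dahleh, Lobel, and Ozdaglar (2011) introduce expanding observations. Our sufficiency proof uses the improvement principle of Banerjee and Fudenberg (2004) and Acemoglu et al., which Lobel and Sadler (2015) and KLLR develop further.

The closest work is KLLR's analysis of a fixed prior (Section SA.4 of their arXiv version) and Chen (2026). Both concern the complete network. Chen introduces \emph{escapability} and shows that it is necessary for learning at all priors, while a weaker pairwise version is necessary at each full-support prior. These conditions characterize learning when signals have monotone likelihood ratios and each action is optimal on an interval of states. We show that escapability itself is necessary for robust learning at each full-support prior (Proposition~\ref{prop:escape}). It is not sufficient, as the three-product example will show, whereas Theorem~\ref{thm:main} is a characterization.

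Network design has mostly been used to promote learning. With two states and bounded signals, Acemoglu et al.\ obtain learning from random neighborhoods, and Sugano (2026) obtains it on deterministic networks. Sugano combines independent copies of a finite network to move log odds into a target interval. Theorem~\ref{thm:attain} shares that idea, but has to control all coordinates of a many-state belief at once.

\section{Model}

We use KLLR's model with a finite action set $A$. The state space $\Omega$ is countable, and is finite in our three theorems. In state $\omega$, signals have distribution $F(\cdot|\omega)$ with density $f(\cdot|\omega)>0$ relative to a common reference measure. Utility $u:A\times\Omega\to\R$ satisfies $|u|\le\bar u$. Throughout, $\mu_0$ is a given full-support prior.

\paragraph{The game.} Agents $n=1,2,\ldots$ move in order. Agent $n$ sees a private signal, a neighborhood $B_n\subseteq\{1,\ldots,n-1\}$, and the actions $(a_k)_{k\in B_n}$. She then chooses $a_n\in A$ and receives $u(a_n,\omega)$. Signals are i.i.d.\ given the state. Neighborhoods are privately observed and are independent of each other, of the signals, and of the state. Their distributions, which are commonly known, form the \emph{network}. An agent's \emph{social belief} is her belief before she uses her signal. Equilibrium means Bayes Nash equilibrium.

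Because $f>0$, an event concerning finitely many agents has positive probability either in all states or in none. We use this fact repeatedly.

\paragraph{Adequate learning.} Let $u^*=\sum_\omega\mu_0(\omega)\max_a u(a,\omega)$. An equilibrium \emph{learns} if $\E[u(a_n,\omega)]\to u^*$. A network has \emph{adequate learning at $\mu_0$} if all its equilibria learn. For a \emph{choice set} $\tilde A\subseteq A$, these terms refer to the game with $\tilde A$ in place of $A$.

\paragraph{Expanding observations.} A network has \emph{expanding observations} if $\P(B_n\subseteq\{1,\ldots,K\})\to0$ for every $K$. There is \emph{robust learning at $\mu_0$} if every such network has adequate learning at $\mu_0$.

A network is \emph{eventually complete} if there are $N\ge0$ and $B\subseteq\{1,\ldots,N\}$ such that
\[
B_n=B\cup\{N+1,\ldots,n-1\}\qquad\text{for all }n>N.
\]
Such networks have expanding observations. The case $N=0$ is the complete network.

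\section{Characterizations of Learning at a Given Prior}

\subsection{Compatible Stationary Beliefs}

Write $\mu_s$ for the posterior from belief $\mu$ and signal $s$. Belief $\mu$ is \emph{stationary at $a$} if $a$ is optimal under $\mu_s$ for almost every $s$, and \emph{stationary} if this holds for some $a$. It has \emph{adequate knowledge} if one action is optimal in all states of $\Supp\mu$.

\begin{definition}
A belief $\mu$ is \emph{compatible} with $\mu_0$ if $\mu(\omega)/\mu_0(\omega)$ is bounded and takes the same value at any two states with the same signal distribution.
\end{definition}

If $\Omega$ is finite and the signal distributions are distinct, every belief is compatible. In general, the sufficiency half of KLLR's Theorem 1 only needs the compatible beliefs.

\begin{proposition}\label{prop:suff}
If every compatible stationary belief has adequate knowledge, then there is robust learning at $\mu_0$.
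\end{proposition}

Our main result is the converse for generic preferences.

\begin{theorem}\label{thm:main}
Fix finite $\Omega$ and $A$, an information structure, and a full-support prior $\mu_0$. There is a closed set $\cN\subset\R^{A\times\Omega}$ of Lebesgue measure zero such that, for every $u\notin\cN$, the following are equivalent:
\begin{enumerate}
\item[(i)] every compatible stationary belief has adequate knowledge;
\item[(ii)] there is robust learning at $\mu_0$;
\item[(iii)] every eventually complete network has adequate learning at $\mu_0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:attain} explains the proof and gives explicit conditions that can replace $u\notin\cN$. Some such condition is needed, even if signals identify the state and each state has a unique optimal action.

\begin{example}\label{ex:null}
States are pairs $(i,\theta)\in\{1,2,3\}\times\{0,1\}$ and the prior is uniform. A signal is a pair $(s,t)$ whose components are independent given the state. The first lies in
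\[
S_0=\{s\in\R^3_{++}:s_1+s_2+s_3=1,\ \max_j s_j<2/3\}
\]
and has density $3s_i$ relative to the uniform distribution on $S_0$. The second lies in $\{0,1\}$ and equals $\theta$ with probability $2/3$. Action $a\in\{1,2,3\}$ pays $\one\{a=i\}$. Action $0$ pays $3/4$ if $\theta=0$ and $-1$ if $\theta=1$.

The uniform belief on $\{1,2,3\}\times\{0\}$ is compatible, is stationary at action $0$, and lacks adequate knowledge. Yet there is robust learning at the uniform prior, because no action ever reveals anything about $\theta$. Appendix~\ref{app:other} gives the details.
\end{example}

\subsection{Excludability}

A state $\omega$ is \emph{distinguishable} from a set $\Omega'\not\ni\omega$ if, for every probability $\nu$ on $\Omega'$,
\[
\essinf_s\ \frac{\sum_{\omega'\in\Omega'}\nu(\omega')f(s|\omega')}{f(s|\omega)}=0 .
\]
This is KLLR's notion in likelihood-ratio form. When $\Omega'$ is finite and nonempty, it fails exactly when $f(\cdot|\omega)\le M\sum_{\omega'\in\Omega'}f(\cdot|\omega')$ almost everywhere for some constant $M$. Let $\Omega_{a,b}=\{\omega:u(a,\omega)>u(b,\omega)\}$. \emph{Excludability} holds if, for all $a$ and $b$, every state in $\Omega_{a,b}$ is distinguishable from $\Omega_{b,a}$.

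Define the \emph{comb} as the following deterministic network. An odd agent observes all her odd predecessors. Agent $2^km$, with $m$ odd and $k\ge1$, observes agents $m,2m,\ldots,2^{k-1}m$. So the odd agents form a complete network. Each of them also starts a new complete network, whose members see her action but nothing earlier. The comb has expanding observations.

\begin{theorem}\label{thm:exclude}
Let $\Omega$ be finite. For any preferences, information structure, and full-support prior $\mu_0$, the following are equivalent:
\begin{enumerate}
\item[(i)] excludability holds;
\item[(ii)] there is robust learning at $\mu_0$ for every choice set;
\item[(iii)] for every two-element choice set, some equilibrium on the comb learns at $\mu_0$.
\end{enumerate}
\end{theorem}

That (i) implies (ii) is KLLR's Theorem 2.\footnote{It states that excludability implies adequate learning at every prior, for every choice set, on every network with expanding observations. Since our converse uses two actions at a time, Theorem~\ref{thm:exclude} also holds for KLLR's infinite action sets.} The new implication follows from a statement about an arbitrary finite action set. Let $\Omega_a$ be the set of states in which $a$ is the unique optimal action. Following Chen (2026), \emph{escapability} holds if, for every $a$, each state in which $a$ is suboptimal is distinguishable from $\Omega_a$.

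\begin{proposition}\label{prop:escape}
Let $\Omega$ be finite. If some equilibrium on the comb learns at $\mu_0$, then escapability holds.
\end{proposition}

Here is the reason. A long history can reveal which state in $\Omega_a$ obtains, and signals may then only have to compete with that state. This is what permits learning in Chen's counterexample. A single accurate action $a$ is different: it makes $\Omega_a$ very likely while leaving the odds within $\Omega_a$ close to the prior odds. Agents who start from that action herd on $a$ with high probability in all states of $\Omega_a$ simultaneously. This is the property of herds that KLLR conjectured for the complete network. The same herd then has positive probability in any state that is not distinguishable from $\Omega_a$.

With infinitely many states, the prior matters even for robust learning.

\begin{example}\label{ex:infinite}
Let $\Omega=\{0,1,2,\ldots\}$ and $\mu_0(k)\propto4^{-k}$. There are two actions. One pays $\one\{\omega=0\}$ and the other pays $\one\{\omega\ge1\}$. Signals are positive integers, with
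\[
f(j|0)=2^{-j},\qquad f(j|k)=\tfrac12\one\{j=k\}+\tfrac12G(j)\quad(k\ge1).
\]
The probability $G(j)$ is proportional to $j2^{-j}$ for odd $j$ and to $2^{-j}/j$ for even $j$. Excludability fails, but there is robust learning at $\mu_0$; see Appendix~\ref{app:other}.
\end{example}

\section{Applications}

Both applications take $\Omega$ finite and hold at every full-support prior, with no exceptional set of utilities.

\subsection{Normal Information}

\begin{proposition}\label{prop:normal}
Let $\Omega\subset\R^d$, let signals be normal with mean $\omega$ and a fixed nonsingular covariance matrix, and let each state have a unique optimal action. There is robust learning at $\mu_0$ if and only if $\Omega\cap\operatorname{conv}(\Omega_a)=\Omega_a$ for every action $a$.
\end{proposition}

In words, learning is robust unless some state is an average of states that agree on a different optimal action.

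\subsection{Classes of Preferences}

Information has \emph{unbounded beliefs} if each state is distinguishable from its complement. For $\Omega\subset\R$, it has \emph{directionally unbounded beliefs} (DUB) if each state is distinguishable from the set of lower states and from the set of higher states. Preferences have \emph{single-crossing differences} (SCD) if each $u(a,\cdot)-u(b,\cdot)$ changes strict sign at most once. KLLR show that unbounded beliefs gives learning for all preferences (their Corollary 1) and that DUB gives learning for SCD preferences (their Proposition 1). Knowing the prior allows neither condition to be weakened.

\begin{corollary}\label{cor:classes}
Let $|A|\ge2$. There is robust learning at $\mu_0$ for all preferences if and only if beliefs are unbounded. For $\Omega\subset\R$, there is robust learning at $\mu_0$ for all SCD preferences if and only if DUB holds.
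\end{corollary}

\section{Theorem~\ref{thm:main} and the Attainable Beliefs}\label{sec:attain}

Let $\Omega$ be finite and fix an order on $A$. In the \emph{canonical equilibrium}, each agent takes the first action that is optimal at her posterior. A \emph{record} consists of a finite network, a set $B$ of its agents, and a profile $h\in A^B$ that has positive probability in the canonical equilibrium. A belief is \emph{attainable} if it equals $\P(\cdot\,|\,a_B=h)$ for some record.

\begin{definition}
Preferences are \emph{separating at $\mu_0$} if each state has a unique optimal action $c(\omega)$, the function $c$ is not constant, and the following holds. Whenever two states have the same optimal action $a$ but different signal distributions, there are weights $\lambda_d>0$, $d\in A$, such that an agent with social belief proportional to $\mu_0(\omega)\lambda_{c(\omega)}$ takes $a$ with different probabilities in the two states under canonical play.
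\end{definition}

The last requirement is vacuous if different states have different optimal actions. It is what fails in Example~\ref{ex:null}.

\begin{theorem}\label{thm:attain}
Suppose that preferences are separating at $\mu_0$ and that the complete network has adequate learning at $\mu_0$. Then every compatible full-support belief is attainable.
\end{theorem}

Likelihoods from independent networks multiply, so attainable log-likelihoods can be added. The difficulty is that they cannot be subtracted, and might all lie in a half-space. Private random neighborhoods overcome this. Consider an agent who usually watches a very well-informed predecessor and occasionally a poorly informed one. Her action shifts weight toward the states in which it is correct, by an amount we can control.

To shift weight \emph{among} states with the same optimal action, we use agents who see a large sample of actions together with a record that biases their belief. Such an agent takes one action if a certain score of the true state exceeds a threshold, and another action otherwise. The record sets the threshold. We choose the sample so that the score ranks states strictly, and varying the threshold then yields evidence in every direction. Finally, small changes in the neighborhood probabilities remove the approximation error.

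Say that $\mu$ is \emph{strictly stationary at $a$} if there is $\delta>0$ such that, for almost every $s$, action $a$ beats every other action by at least $\delta$ under $\mu_s$. Lemma~\ref{lem:herd} in the appendix shows that a herd on $a$ can last forever from any full-support belief near such a $\mu$. This gives:

\begin{corollary}\label{cor:explicit}
Suppose that preferences are separating at $\mu_0$ and that some compatible strictly stationary belief lacks adequate knowledge. Then some eventually complete network does not have adequate learning at $\mu_0$.
\end{corollary}

Theorem~\ref{thm:main} follows because, for generic nontrivial preferences, separation holds and a bad stationary belief can be taken to be strictly stationary (Lemma~\ref{lem:generic}).

Corollary~\ref{cor:explicit} also settles the three-product example, which is Example~\ref{ex:null} with $\theta$ known to be $0$. Escapability holds there, since each state is distinguishable from each other state and the safe option is optimal in no state. But optimal actions differ across states, and the uniform belief is strictly stationary at the safe option. So robust learning fails at every full-support prior.

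\section{Concluding Remarks}

We close with three limits of the analysis.

First, Theorem~\ref{thm:exclude} uses one deterministic network and covers all equilibria. The network that witnesses failure in Theorem~\ref{thm:main} depends on the environment and may give finitely many agents random neighborhoods. We show that some equilibrium on it fails, which is KLLR's notion of inadequate learning. We do not know whether deterministic networks suffice.

Second, we do not characterize robust learning on all of $\cN$. The two-action case is covered in full: apply Theorem~\ref{thm:exclude}. Proposition~\ref{prop:normal} and Corollary~\ref{cor:explicit} cover further cases. Example~\ref{ex:null} shows that a complete answer must involve the prior in a way that goes beyond compatibility.

Third, for infinitely many states we offer only a sufficient condition, Proposition~\ref{prop:suff}. By Example~\ref{ex:infinite}, it can hold when excludability fails, even with two actions.

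\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Acemoglu, D., M.~A. Dahleh, I. Lobel, and A. Ozdaglar (2011): ``Bayesian Learning in Social Networks,'' \emph{Review of Economic Studies}, 78, 1201--1236.
\item Arieli, I. and M. Mueller-Frank (2021): ``A General Analysis of Sequential Social Learning,'' \emph{Mathematics of Operations Research}, 46, 1235--1249.
\item Banerjee, A. (1992): ``A Simple Model of Herd Behavior,'' \emph{Quarterly Journal of Economics}, 107, 797--817.
\item Banerjee, A. and D. Fudenberg (2004): ``Word-of-Mouth Learning,'' \emph{Games and Economic Behavior}, 46, 1--22.
\item Bikhchandani, S., D. Hirshleifer, and I. Welch (1992): ``A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades,'' \emph{Journal of Political Economy}, 100, 992--1026.
\item Chen, X. (2026): ``Herding with Multiple States,'' arXiv:2611.13632.
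\item Kartik, N., S. Lee, T. Liu, and D. Rappoport (2024): ``Beyond Unbounded Beliefs: How Preferences and Information Interplay in Social Learning,'' \emph{Econometrica}, 92, 1033--1062. Items numbered SA refer to arXiv:2103.02754.
\item Lobel, I. and E. Sadler (2015): ``Information Diffusion in Networks through Social Learning,'' \emph{Theoretical Economics}, 10, 807--851.
\item Smith, L. and P. S{\o}rensen (2000): ``Pathological Outcomes of Observational Learning,'' \emph{Econometrica}, 68, 371--398.
\item Sugano, T. (2026): ``Social Learning on Deterministic Networks,'' arXiv:2612.21919.
\end{list}

\appendix
\bigskip
\noindent{\LARGE\textbf{Appendices}}

\section{Backbone Results}

Functions on $\Omega$ are multiplied pointwise, and $ds$ denotes the reference measure on signals. A \emph{kernel} $q$ assigns a distribution on $A$ to each state. We write $q_a(\omega)$ for the probability of $a$ in state $\omega$. After Section~\ref{app:suff}, $\Omega$ is finite.

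\subsection{Sufficiency}\label{app:suff}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Let $\mathcal Q$ be the set of kernels that agree at states with the same signal distribution. It is compact in the product topology. Define
\begin{align*}
W(q)&=\sum_a\sum_\omega\mu_0(\omega)q_a(\omega)u(a,\omega),\\
W^+(q)&=\sum_a\int\max_b\sum_\omega\mu_0(\omega)q_a(\omega)f(s|\omega)u(b,\omega)\,ds .
\end{align*}
These are the payoffs from copying an action drawn from $q$, and from responding optimally to that action and a signal. Both are Lipschitz in the vectors $\mu_0q_a\in\ell^1(\Omega)$, hence continuous on $\mathcal Q$, and $W^+\ge W$.

Suppose $W^+(q)=W(q)$. For each $a$ with $q_a\ne0$, the belief proportional to $\mu_0q_a$ is then stationary at $a$. It is compatible, so some action is optimal throughout its support. Since $a$ does as well on average, $a$ is also optimal throughout the support. Thus $W(q)=u^*$. By compactness, for each $\e>0$ there is $\delta>0$ with
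\[
W^+(q)\ge\min\{W(q)+\delta,\ u^*-\e\}\qquad\text{for all }q\in\mathcal Q .
\]

Fix a network with expanding observations and an equilibrium. Let $q^n\in\mathcal Q$ be the kernel of agent $n$'s action, and let $w=\liminf_nW(q^n)$. Neighborhoods are independent of everything else, so an agent whose latest neighbor is $m$ can secure $W^+(q^m)$. By expanding observations, that neighbor's index tends to infinity in probability. Hence $w\ge\min\{w+\delta,u^*-\e\}$, which gives $w\ge u^*-\e$.
\end{proof}

\subsection{Lasting Herds}

The next lemma is a quantitative form of the overturning principle of Smith and S{\o}rensen (2000): an agent breaks a herd only when her posterior puts substantial weight against it.

\begin{lemma}\label{lem:herd}
Let $\mu$ be strictly stationary at $a$. Put $T=\Supp\mu$ and let $H$ be the set of states outside $T$ in which $a$ is suboptimal. There is $\eta>0$ with the following property. Suppose $x\in\R^\Omega_{++}$ satisfies $|x/\mu-1|\le\eta$ on $T$ and $x\le\eta$ on $H$. Then in every equilibrium on the complete network with prior proportional to $x$, the event that all agents take $a$ has probability at least $1/2$ in each state of $T$.
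\end{lemma}

\begin{proof}
Let $\delta$ be the margin in strict stationarity. Choose $\kappa\in(0,1/4]$ with $2\bar u\kappa\le\delta/2$. Let $K=8\bar u/\delta$, and choose $\eta>0$ with $\eta+K|\Omega|\eta/\min_T\mu\le\kappa$. Put
\[
x_n(\omega)=x(\omega)\P(a_1=\cdots=a_n=a\,|\,\omega),\qquad x_0=x .
\]
We show by induction that $|x_n/\mu-1|\le\kappa$ on $T$. This holds for $n=0$. Suppose it holds for all $k<n$.

For such $k$, the herd is on path, and agent $k+1$'s social belief on it is proportional to $x_k$. For almost every signal $s$ at which some $b\ne a$ is optimal for her,
\begin{align*}
0&\ge\sum_{\Omega}x_k(\omega)f(s|\omega)\,[u(a,\omega)-u(b,\omega)]\\
&\ge(\delta-2\bar u\kappa)\sum_T\mu(\omega)f(s|\omega)-2\bar u\sum_Hx_k(\omega)f(s|\omega).
\end{align*}
Here we used that $a$ is optimal in every state outside $T\cup H$. Since $x_k\le2\mu$ on $T$, it follows that $\sum_Tx_kf\le K\sum_Hx_kf$ at these signals. Multiply by her probability of not taking $a$ and integrate over $s$. This gives
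\[
\sum_T(x_k-x_{k+1})\le K\sum_H(x_k-x_{k+1}).
\]
Summing over $k<n$ yields $\sum_T(x_0-x_n)\le K|\Omega|\eta$. As $x_n\le x_0$, the choice of $\eta$ completes the induction. Thus $x_n/x_0\ge(1-\kappa)/(1+\kappa)>1/2$ on $T$ for all $n$.
\end{proof}

\subsection{Attainable Beliefs}

This subsection proves Theorem~\ref{thm:attain}, and its hypotheses are in force. Let $A^*=c(\Omega)$, so $|A^*|\ge2$ and the sets $\Omega_a$, $a\in A^*$, partition $\Omega$. All play is canonical. For $x\in\R^\Omega_{++}$, let $p(x)$ be the kernel of an agent whose social belief is proportional to $x$. Let $\pi^n$ be the kernel of agent $n$ on the complete network.

\paragraph{Building blocks.} Let $\cL\subseteq\R^\Omega_{++}$, and a set $\cD$ of pairs $(r,q)$ with $r\in\R^\Omega_{++}$ and $q$ a kernel, be the smallest sets that obey the following rules.
\begin{enumerate}
\item[(R1)] $\cL$ contains the positive constants and is closed under products.
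\item[(R2)] $(1,\pi^n)\in\cD$ for every $n$.
\item[(R3)] If $(r,q),(r',q')\in\cD$ and $t\in[0,1]$, then $(rr',\,tq+(1-t)q')\in\cD$.
\item[(R4)] If $(r,q)\in\cD$, $a\in A^*$, $q_a>0$, and $N\ge1$, then $r\,(q_a)^N\in\cL$.
\item[(R5)] If $(r,q)\in\cD$, $x\in\cL$, and $N\ge0$, then $(xr,\hat q)\in\cD$, where
\[
\hat q=\sum_{d_1,\ldots,d_N}q_{d_1}\cdots q_{d_N}\;p(\mu_0\,x\,r\,q_{d_1}\cdots q_{d_N})
\]
and each $d_i$ ranges over the actions with $q_{d_i}\ne0$.
\end{enumerate}
Every component $q_a$ produced by these rules is either zero or strictly positive, so (R5) is well defined.

The \emph{likelihood} of a record is the function $\P(a_B=h\,|\,\cdot)$. A \emph{module} for a record is a finite list of further agents who observe only members of $B$ and earlier members of the list. Its kernel is that of its last member's action, conditional on $a_B=h$.

\begin{lemma}\label{lem:realize}
Each $x\in\cL$ is proportional to the likelihood of a record. For each $(r,q)\in\cD$, some record with likelihood proportional to $r$ has a module with kernel $q$.
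\end{lemma}

\begin{proof}
We use induction on the rules and two observations. First, networks placed side by side are independent given the state, and play in each is unchanged. Second, we may attach $N$ copies of a module to the same record, with no links between copies. Given the state and $a_B=h$, their last members' actions are then i.i.d.\ with the module's kernel.

For (R1), use the empty record, and place records side by side. For (R2), use the empty record with the first $n$ agents of the complete network as the module.

For (R3), place the two records and their modules side by side. Replace the two last members by one agent. With probability $t$ she draws her neighborhood as the first would have, and otherwise as the second would have. Her posterior given a realized neighborhood does not depend on the distribution from which it was drawn. So she acts as the corresponding member would, and her kernel is $tq+(1-t)q'$.

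For (R4), attach $N$ copies of the module and add to the record that all their last members take $a$.

For (R5), place a record for $x$ beside the record for $r$. The new module consists of $N$ copies of the old one, followed by an agent who observes both recorded sets and the last member of each copy. When both records occur and she sees $d_1,\ldots,d_N$, her social belief is proportional to $\mu_0xr\,q_{d_1}\cdots q_{d_N}$. Her kernel is therefore $\hat q$.
\end{proof}

It remains to show that $\cL$ is large. Call $q$ \emph{available} if $(r,q)\in\cD$ for some $r$. Let $\cK$ be the closure of the set of available kernels. It is convex by (R3). Since the complete network learns, $\cK$ contains the kernel $e=\lim_n\pi^n$, which takes $c(\omega)$ in each state $\omega$.

Put two states in the same \emph{cell} if $q_a$ agrees on them for every available $q$ and every $a\in A^*$. Let $V$ be the space of functions that are constant on cells. Then $y_a\in V$ for all $y\in\cK$ and $a\in A^*$. In particular $\one_{\Omega_a}=e_a\in V$. Because (R4) uses only actions in $A^*$, induction on the rules shows that every $x\in\cL$, and every $r$ with $(r,q)\in\cD$, lies in $V$.

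Let $A^\circ\supseteq A^*$ be the set of actions used by some available kernel. Call $y\in\cK$ \emph{positive} if $y_d>0$ for all $d\in A^\circ$. By (R3), some available kernel $\bar q$ is positive.

Finally, define
\[
C=\{v\in V:\ N^{-1}\log x_N\to v\text{ for some sequence }x_N\in\cL\}.
\]
By (R1), $C$ is a convex cone containing all constants. It is closed, since $v\in C$ means that the distance from $Nv$ to $\log\cL$ is $o(N)$. By (R4) and closedness,
\begin{equation}\label{eq:logy}
y\in\cK,\quad a\in A^*,\quad y_a>0\qquad\Longrightarrow\qquad\log y_a\in C .
\end{equation}

Below, $L=\log(1/\e)$, and asymptotic notation refers to $\e\to0$.

\begin{lemma}\label{lem:tilt}
$C$ contains every function that is constant on each $\Omega_a$.
\end{lemma}

\begin{proof}
Let $y=\e\bar q+(1-\e)e$ and $a\in A^*$. Then $L^{-1}\log y_a\to\one_{\Omega_a}-1$, so $\one_{\Omega_a}\in C$ by \eqref{eq:logy}. Also $-\one_{\Omega_a}=\sum_{d\in A^*\setminus\{a\}}\one_{\Omega_d}-1\in C$.
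\end{proof}

For a positive $y\in\cK$ and distinct $a,b\in A^*$, define the \emph{score}
\begin{equation}\label{eq:score}
\sigma(\omega)=\max_{z\in\Omega_a}\ \min_{z'\in\Omega_b}M_{zz'}(\omega),
\qquad
M_{zz'}(\omega)=\sum_{d\in A^\circ}y_d(\omega)\log\frac{y_d(z)}{y_d(z')} .
\end{equation}

\begin{lemma}\label{lem:threshold}
If $\theta$ is not a value of $\sigma$, then $\cK$ contains the kernel that takes $a$ on $\{\sigma>\theta\}$ and $b$ elsewhere.
\end{lemma}

\begin{proof}
The score is continuous in $y$ among positive kernels. So we may assume that $(r,y)\in\cD$ for some $r$. Put $m(\omega,z)=\sum_{d\in A^\circ}y_d(\omega)\log y_d(z)$, so that
\[
\sigma(\omega)=\max_{z\in\Omega_a}m(\omega,z)-\max_{z\in\Omega_b}m(\omega,z).
\]
Let $v$ equal $-\theta$ on $\Omega_a$, $0$ on $\Omega_b$, and $-K$ elsewhere, where $K>2\max|m|$. The maximizers of $v+m(\omega,\cdot)$ all lie in $\Omega_a$ if $\sigma(\omega)>\theta$, and all lie in $\Omega_b$ if $\sigma(\omega)<\theta$.

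By Lemma~\ref{lem:tilt}, there are $x_N\in\cL$ with $N^{-1}\log x_N\to v$. Apply (R5) to $(r,y)$, $x_N$, and $N$. The resulting kernel is that of an agent with posterior proportional to
\[
\mu_0\,x_N\,r\,y_{d_1}\cdots y_{d_N}\,f(s|\cdot).
\]
In state $\omega$, the $d_i$ are i.i.d.\ with law $y(\omega)$, and the law of $s$ does not depend on $N$. By the law of large numbers, $N^{-1}$ times the logarithm of this expression converges in probability to $v+m(\omega,\cdot)$. Her posterior thus concentrates on $\Omega_a$ if $\sigma(\omega)>\theta$ and on $\Omega_b$ otherwise. Optimal actions are unique in each state, so she takes $a$ or $b$, respectively, with probability tending to one.
\end{proof}

Write $\iota^d$ for the kernel that takes $d$ in every state. Choosing $\theta$ very low in Lemma~\ref{lem:threshold} shows that $\iota^d\in\cK$ for every $d\in A^*$.

\begin{lemma}\label{lem:chain}
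Fix distinct $a,b\in A^*$ and let $k$ be the number of cells. There are sets $\emptyset=U_0\subset U_1\subset\cdots\subset U_k=\Omega$, each obtained from the previous one by adding a cell, such that $\cK$ contains each kernel $\chi^j$ that takes $a$ on $U_j$ and $b$ elsewhere.
\end{lemma}

\begin{proof}
We construct a positive $y\in\cK$ whose score differs across cells.

\underline{Step 1}: Take $d\in A^*\setminus\{b\}$, and consider the score of $\e\bar q+(1-\e)e$ for the pair $(d,b)$. For $z\in\Omega_d$ and $z'\in\Omega_b$, the log ratio in \eqref{eq:score} is $L+O(1)$ for action $d$, is $-L+O(1)$ for action $b$, and is $O(1)$ for all other actions. Hence $\sigma/L\to\one_{\Omega_d}-\one_{\Omega_b}$. By Lemma~\ref{lem:threshold} with $\theta=-L/2$ and $\e$ small, $\cK$ contains the kernel that takes $b$ on $\Omega_b$ and $d$ elsewhere. Let $g\in\cK$ be the average of these kernels over $d\in A^*\setminus\{b\}$.

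\underline{Step 2}: For each pair of cells, some available kernel has an $A^*$-component that differs between them. A generic convex combination $q$ of these finitely many kernels and $\bar q$ is positive, and $(q_d)_{d\in A^*}$ differs between every pair of cells. So we can choose $\alpha_d\in(0,1)$, $d\in A^*$, such that
\[
\varphi=\sum_{d\in A^*\setminus\{b\}}\alpha_dq_d-\alpha_bq_b
\]
takes different values on different cells. For small $\e$, define the positive kernel
\[
y=\e q+\sum_{d\in A^*}\e^{\alpha_d}\iota^d+\Big(1-\e-\sum_{d\in A^*}\e^{\alpha_d}\Big)g\ \in\ \cK .
\]

\underline{Step 3}: For $z\in\Omega_a$ and $z'\in\Omega_b$,
\[
\log\frac{y_d(z)}{y_d(z')}=
\begin{cases}
\alpha_dL+O(1)&\text{if }d\in A^*\setminus\{b\},\\
-\alpha_bL+O(1)&\text{if }d=b,\\
O(1)&\text{if }d\in A^\circ\setminus A^*.
\end{cases}
\]
If $\omega$ and $\omega'$ are both in $\Omega_b$ or both outside it, then $y(\omega)-y(\omega')=\e[q(\omega)-q(\omega')]$, so
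\[
M_{zz'}(\omega)-M_{zz'}(\omega')=\e\big[L\,(\varphi(\omega)-\varphi(\omega'))+O(1)\big].
\]
If $\omega\notin\Omega_b$ and $\omega'\in\Omega_b$, the same difference equals $(\bar\alpha+\alpha_b)L+o(L)$, where $\bar\alpha$ is the average of $\alpha_d$ over $A^*\setminus\{b\}$. So for small $\e$ and states in different cells, the difference is nonzero and has the same sign for all $z,z'$. By \eqref{eq:score}, $\sigma(\omega)\ne\sigma(\omega')$.

Conversely, suppose $\sigma(\omega)\ne\sigma(\omega')$. Lemma~\ref{lem:threshold} gives a kernel in $\cK$ whose $a$-component differs between these states, so they lie in different cells. The level sets of $\sigma$ are therefore exactly the cells. Take the $U_j$ to be its upper level sets and apply Lemma~\ref{lem:threshold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
\underline{Step 1}: $C=V$. The functions $\one_{U_1},\ldots,\one_{U_k}$ form a basis of $V$. The $a$-component of $(\chi^j+\iota^a)/2$ has logarithm $(\one_{U_j}-1)\log2$. The $b$-component of $(\chi^j+\iota^b)/2$ has logarithm $-\one_{U_j}\log2$. By \eqref{eq:logy}, $\pm\one_{U_j}\in C$.

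\underline{Step 2}: $\log\cL=V$. The components $\chi^0_a,\ldots,\chi^k_a$ are $k+1$ affinely independent points of the $k$-dimensional space $V$. Choose $(r^j,q^j)\in\cD$ with $q^j$ so close to $\chi^j$ that the $q^j_a$ are affinely independent too. Put $r=r^0\cdots r^k$. By (R3), $(r,q)\in\cD$ for every convex combination $q$ of the $q^j$, with this same $r$. The corresponding components $q_a$ fill a simplex with nonempty interior in $V$, and are strictly positive in its interior. By (R4) with $N=1$, $\log\cL$ contains an open ball in $V$, say with center $v_0$ and radius $\rho$.

By (R1), $\log\cL$ then contains the ball with center $Nv_0$ and radius $N\rho$, for every $N\ge1$. By Step 1, there are $x_N\in\cL$ with $\log x_N=-Nv_0+o(N)$. Given any $v\in V$, the point $v-\log x_N$ lies in the $N$th ball once $N$ is large. Hence $v\in\log\cL$.

\underline{Step 3}: States with different signal distributions lie in different cells. If their optimal actions differ, this holds because $\one_{\Omega_a}\in V$ for all $a$. Otherwise, take the weights $\lambda$ from the definition of separation and put $x(\omega)=\lambda_{c(\omega)}$. Then $x\in\cL$ by Step 2. By (R5) with $(1,\pi^1)$ and $N=0$, the kernel $p(\mu_0x)$ is available. Its component for the two states' common optimal action differs between them.

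Now let $\nu$ be a compatible full-support belief. By Step 3, $\log(\nu/\mu_0)\in V$. By Step 2, $\nu/\mu_0\in\cL$. By Lemma~\ref{lem:realize}, $\nu$ is attainable.
\end{proof}

\subsection{Generic Preferences}

\begin{lemma}\label{lem:generic}
There is a closed null set $\cN\subset\R^{A\times\Omega}$ such that the following holds for $u\notin\cN$. If some compatible stationary belief lacks adequate knowledge, then preferences are separating at $\mu_0$, and some compatible strictly stationary belief lacks adequate knowledge.
\end{lemma}

\begin{proof}
Put into $\cN$ all $u$ for which some state has two optimal actions. This set is closed and null. Its complement is the disjoint union of finitely many open convex sets $\mathcal U_c$, indexed by the optimal-action function $c$. If $c$ is constant, every belief has adequate knowledge. So fix a nonconstant $c$. It suffices to remove finitely many relatively closed null subsets of $\mathcal U_c$.

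\underline{Separation}. Fix $\omega,\omega'\in\Omega_a$ with different signal distributions. Given weights $\lambda$ and a signal $s$, define for $d\ne a$
\begin{align*}
X_d&=\sum_{z\notin\Omega_a}\lambda_{c(z)}\mu_0(z)f(s|z)\,[u(d,z)-u(a,z)],\\
Y_d&=\sum_{z\in\Omega_a}\mu_0(z)f(s|z)\,[u(a,z)-u(d,z)]\ >\ 0 .
\end{align*}
Let $R=\max\{0,\max_{d\ne a}X_d/Y_d\}$, which does not depend on $\lambda_a$. An agent with social belief proportional to $\mu_0(z)\lambda_{c(z)}$ takes $a$ if $\lambda_a>R$, and does not if $\lambda_a<R$. Draw the weights independently from the standard exponential distribution. The expected difference between her probabilities of $a$ in states $\omega$ and $\omega'$ is
\[
\Gamma(u)=\int\E_\lambda[\exp(-R)]\,\big(f(s|\omega)-f(s|\omega')\big)\,ds .
\]
If $\Gamma(u)\ne0$, some weights separate the two states. By dominated convergence, $\Gamma$ is continuous on $\mathcal U_c$.

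Now add $t/\mu_0(\omega)$ to $u(a,\omega)$ and subtract $t/\mu_0(\omega')$ from $u(a,\omega')$, staying within $\mathcal U_c$. Each $X_d$ is unchanged, and each $Y_d$ increases by $t\,(f(s|\omega)-f(s|\omega'))$. So the event $R>0$ does not depend on $t$. On that event, $\exp(-R)\,(f(s|\omega)-f(s|\omega'))$ is strictly increasing in $t$ whenever the two densities differ. Off that event it is constant.

For each $s$, the event $R>0$ has positive probability. Indeed, for $b\in c(\Omega)\setminus\{a\}$ we have $X_b>0$ when $\lambda_b$ is large relative to the other weights. Thus $\Gamma$ is strictly increasing in $t$. The relatively closed set $\{\Gamma=0\}$ therefore meets each line in this direction at most once, and it is null by Fubini's theorem.

\underline{Strictness}. Fix $a\in A$. On $\mathcal U_c$, a belief that is stationary at $a$ lacks adequate knowledge exactly when its support is not contained in $\Omega_a$. Let $Z_a$ be the set of $u\in\mathcal U_c$ for which some compatible belief with such a support is stationary at $a$. Define $O_a$ in the same way with ``strictly stationary.'' The set $O_a$ is open, since a uniform margin survives small changes in $u$.

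Let $u^t$ be obtained from $u$ by adding $t>0$ to all payoffs of action $a$. Suppose that $u$ is in the relative closure $\bar Z_a$ and that $u^t\in\mathcal U_c$. Choose $u'\in Z_a$ with $\|u-u'\|_\infty<t/2$. A belief that is stationary at $a$ under $u'$ is strictly stationary at $a$ under $u^t$, with margin $t-2\|u-u'\|_\infty$. Hence $u^t\in O_a$. So the relatively closed set $\bar Z_a\setminus O_a$ meets each line in this direction at most once, and it too is null.

Add all the sets $\{\Gamma=0\}$ and $\bar Z_a\setminus O_a$ to $\cN$.
\end{proof}

\subsection{Proofs of the Characterizations}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
We may assume that the complete network has adequate learning at $\mu_0$, since it is eventually complete. Let $\mu$ be compatible, strictly stationary at $a$, and without adequate knowledge. Then $a$ is suboptimal in some $\omega^*\in\Supp\mu$. For small $\e>0$, the belief $\nu=(1-\e)\mu+\e\mu_0$ satisfies the hypotheses on $x$ in Lemma~\ref{lem:herd}. It is compatible and has full support. By Theorem~\ref{thm:attain}, it is the posterior given some record $(B,h)$ in a network of $N$ agents.

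Let each agent $n>N$ observe $B\cup\{N+1,\ldots,n-1\}$, and consider the canonical equilibrium. Given $a_B=h$, these agents play an equilibrium of the complete network with prior $\nu$. So with probability at least $\mu_0(\omega^*)\P(a_B=h\,|\,\omega^*)/2>0$, the state is $\omega^*$ and all of them take $a$. This equilibrium does not learn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cN$ from Lemma~\ref{lem:generic}. Proposition~\ref{prop:suff} shows that (i) implies (ii), and (ii) clearly implies (iii). If (i) fails, then (iii) fails by Lemma~\ref{lem:generic} and Corollary~\ref{cor:explicit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Fix an equilibrium on the comb that learns. Suppose that $a$ is suboptimal in $\omega^*$ and that $\omega^*$ is not distinguishable from $\Omega_a$. Then $\Omega_a\ne\emptyset$, and $\mu=\mu_0(\cdot\,|\,\Omega_a)$ is strictly stationary at $a$.

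Learning implies that $\P(a_m=a\,|\,\omega)$ tends to $1$ on $\Omega_a$, and to $0$ wherever $a$ is suboptimal. So for a large odd $m$, the vector
\[
x(\omega)=\mu_0(\omega)\,\P(a_m=a\,|\,\omega)/\mu_0(\Omega_a)
\]
is strictly positive and satisfies the hypotheses of Lemma~\ref{lem:herd}. Given $a_m=a$, agents $2m,4m,\ldots$ play an equilibrium of the complete network with prior proportional to $x$. They all take $a$ with probability at least $1/2$ in each state of $\Omega_a$.

The last step follows KLLR's Lemma SA.1. Let $\beta_k(\omega)$ be the probability in state $\omega$ that agent $2^km$ does not take $a$, given that all her neighbors did. For $\omega\in\Omega_a$ we have $\prod_k(1-\beta_k(\omega))\ge1/2$, so $\sum_k\beta_k(\omega)<\infty$. Since $f(\cdot|\omega^*)\le M\sum_{\omega\in\Omega_a}f(\cdot|\omega)$ almost everywhere, $\sum_k\beta_k(\omega^*)<\infty$ as well. Each $\beta_k(\omega^*)$ is below $1$ because $f>0$. Hence, with positive probability, the state is $\omega^*$ and agents $m,2m,4m,\ldots$ all take $a$. This contradicts learning.
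\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclude}]
KLLR's Theorem 2 shows that (i) implies (ii), and (ii) clearly implies (iii). For the choice set $\{a,b\}$, action $a$ is uniquely optimal on $\Omega_{a,b}$ and suboptimal on $\Omega_{b,a}$. So (iii) implies (i) by Proposition~\ref{prop:escape}.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Let $\Sigma$ be the covariance matrix. Up to a factor depending only on $s$ and a factor depending only on $\omega$, the density $f(s|\omega)$ equals $\exp(s'\Sigma^{-1}\omega)$, which is convex in $\omega$. So a state in $\operatorname{conv}(\Omega_a)\setminus\Omega_a$ is not distinguishable from $\Omega_a$. By Proposition~\ref{prop:escape}, the condition is necessary.

Conversely, assume the condition and let $\mu$ be stationary at $a$. Each vertex $z$ of $\operatorname{conv}(\Supp\mu)$ is the unique maximizer on $\Supp\mu$ of some linear function. Hence there are open sets of signals that put posterior probability arbitrarily close to $1$ on $z$. So $a$ is optimal in state $z$. It follows that $\Supp\mu\subseteq\Omega\cap\operatorname{conv}(\Omega_a)=\Omega_a$, and $\mu$ has adequate knowledge. Apply Proposition~\ref{prop:suff}.
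\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Sufficiency is due to KLLR. For necessity, suppose that $\omega^*$ is not distinguishable from $\Omega'$, where $\Omega'$ is its complement, the set of lower states, or the set of higher states. Let $a$ pay $\one_{\Omega'}$, let $b$ pay $1-\one_{\Omega'}$, and let all other actions pay $-1$. These preferences have SCD in the last two cases. Escapability fails, so Proposition~\ref{prop:escape} rules out robust learning.
\end{proof}

\section{Other Material}\label{app:other}

\paragraph{Details on Example~\ref{ex:null}.} The six signal distributions are distinct, so every belief is compatible. From the uniform belief on $\{1,2,3\}\times\{0\}$, action $i$ has posterior payoff $s_i<2/3<3/4$. This belief is therefore stationary at action $0$, which is optimal in no state.

Now take the uniform prior, any network with expanding observations, and any equilibrium. We claim that, almost surely, each agent takes an action in $\{1,2,3\}$ and ignores $t$. Suppose this holds for the predecessors of agent $n$. Then the law of their actions does not depend on $\theta$. So $i$ and $\theta$ are independent under her posterior, which gives $\theta=1$ probability at least $1/3$. Action $0$ yields at most $\frac23\cdot\frac34-\frac13=\frac16$, whereas the best other action yields at least $\frac13$. That best action is almost surely unique, since $s$ has a density, and it does not depend on $t$. The claim follows by induction.

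Play thus coincides with an equilibrium of the model with state $i$, signal $s$, and actions $\{1,2,3\}$. In that model $\Omega_{i,j}=\{i\}$ for $i\ne j$, and $s_j/s_i$ has essential infimum $0$ on $S_0$. So excludability holds, and the equilibrium learns by KLLR's Theorem 2.

\paragraph{Details on Example~\ref{ex:infinite}.} With $\nu(k)=2^{-k}$ for $k\ge1$, we have $\sum_k\nu(k)f(j|k)\ge f(j|0)/2$ for every $j$. So state $0$ is not distinguishable from $\{1,2,\ldots\}$, and excludability fails.

Let $\mu$ be a compatible belief without adequate knowledge. Then $0<\mu(0)<1$ and $\mu(j)=O(4^{-j})$. After signal $j$, the posterior odds against state $0$ are
\[
\frac{2^j\,\big[\mu(j)+(1-\mu(0))G(j)\big]}{2\mu(0)} .
\]
They tend to $0$ along even $j$ and to $\infty$ along odd $j$. So $\mu$ is not stationary, and Proposition~\ref{prop:suff} gives robust learning at $\mu_0$.

\end{document}
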